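\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}

\title{Embedded maxfaces with prescribed logarithmic growths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Dhochak, Kumar and Mohanty constructed complete maxfaces, embedded outside a compact set, from rigid balanced configurations of necks. The logarithmic growths of their ends lie near certain quadrics. We prove that every list of two or more real numbers with sum zero, at most one of which vanishes, is exactly the list of growths of an embedded maxface. We also sharpen the node-opening theorem itself. Every isolated balanced configuration opens into embedded maxfaces with no further hypothesis, while some non-isolated ones cannot be opened. Finally, we determine which patterns of singularities occur around a neck.
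\end{abstract}

\maketitle

\section{Introduction}

A spacelike surface of zero mean curvature in the Lorentz--Minkowski space $\EE^3_1$ is called maximal. The only complete ones are planes, so the global theory concerns the \emph{maxfaces} of Umehara and Yamada~\cite{UY}, which may have singular points but no branch points. We use their notion of completeness and the following convention from~\cite{FRUYY}.

\begin{definition}
A complete maxface is \emph{embedded} (in a wider sense) if its restriction to the complement of some compact set is an embedding.
\end{definition}

Few embedded examples were known at first. Kim and Yang~\cite{KY} found one of genus one. Fujimori, Rossman, Umehara, Yamada and Yang~\cite{FRUYY} found another, and asked for higher genus and more ends. Chen, Dhochak, Kumar and Mohanty~\cite{CDKM} answered with Traizet's node-opening technique~\cite{T}, and analyzed the singularities in generic and symmetric cases. Later, Dhochak~\cite{D} treated infinitely many necks, and Bardhan, Biswas, Kumar and Paul~\cite{BBKP} obtained many more surfaces by allowing branch points.

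The main theorem of~\cite{CDKM} starts from a configuration of necks between $L$ planes with logarithmic growths $Q_1,\dots,Q_L$. It has four hypotheses: the configuration is balanced, it is rigid, a quadratic form $W(Q)$ has non-zero differential, and (for embeddedness) $Q_1<\dots<Q_L$. Balance forces $W(Q)=0$. So $Q$ is confined to countably many quadrics, and for three ends only countably many ratios $Q_1:Q_2:Q_3$ are allowed. The growths of the resulting maxfaces are only known to be close to $Q$.

Our first result removes these restrictions on the growths. As long as at most one end is planar, the necessary condition $\sum Q_l=0$ is sufficient, and the growths are attained exactly. Related flux problems in genus zero were studied by Imaizumi and Kato~\cite{IK} and, for minimal surfaces, by Kato, Umehara and Yamada~\cite{KUY}.

To leave the quadrics, we replace the catenoid necks by singly periodic maxfaces bent around a vertical axis. The link between high rotational symmetry and singly periodic surfaces is due to Hoffman and Meeks~\cite{HM}, and was turned into a gluing construction by Kapouleas~\cite{K}. A Scherk surface only lets two sheets cross. We use instead pieces, built from hypergeometric polynomials, that split one sheet into two sheets with other growths.

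We then return to node-opening. The hypotheses on $dW$ and on the order of the growths turn out to be superfluous. Rigidity can be weakened to isolatedness, but balance alone is not enough. Lastly, we describe the singularities around a neck without assuming genericity or symmetry. The answer is a four-vertex theorem together with its converse. A different four-vertex theorem, for singular curves that bound a disk, was proved by Akamine and Kiyohara~\cite{AK}.

\begin{remark}
Some questions remain open here. In Theorem~\ref{thm:growth} the genus is large and is not prescribed, and the case of several planar ends is not treated. We also do not characterize the non-isolated configurations that can be opened.
\end{remark}

\section{Main results}

\subsection{Logarithmic growths}

An end is \emph{horizontal} if it is a graph
\[
x_3=Q\log|x_1+ix_2|+C+o(1)
\]
over the exterior of a disk. We call $Q$ its \emph{growth} and $C$ its \emph{height}. Two horizontal ends that differ in growth or in height are disjoint outside a compact set.

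\begin{theorem}\label{thm:growth}
Let $Q_1,\dots,Q_L$, $L\ge2$, be real numbers, at most one of which is zero. There is a complete embedded maxface with exactly $L$ ends, horizontal and of growths $Q_1,\dots,Q_L$, if and only if $\sum Q_l=0$.

In that case there is an integer $d\ge2$ such that, for every sufficiently large $m$, the maxface can be chosen of genus $(d-1)(m-1)$ and invariant under the rotation by $2\pi/m$ about a vertical axis.
\end{theorem}

\subsection{Node-opening construction}

We record the planes as the vertices $l\in V_+\sqcup V_-$ of a connected bipartite graph, and the necks as its edges $e\in E$. Multiple edges are allowed. There are $L$ vertices and $N$ edges, and $e$ has endpoints $e^\pm\in V_\pm$. We assume that some vertex has degree at least three.

A \emph{configuration} is a pair $(p,H)\in\CC^E\times\RR^L$ such that $p_e\ne p_{e'}$ for adjacent edges, and $c_e:=H_{e^+}-H_{e^-}\neq0$ for every edge. For $l\in V_\pm$ put
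\[
G_l(z)=\pm\sum_{e\ni l}\frac{c_e}{z-p_e},\qquad Q_l=\pm\sum_{e\ni l}c_e .
\]
Thus $Q=\Delta H$, where $\Delta$ is the graph Laplacian. If $m_{ee'}$ denotes the number of common endpoints of $e$ and $e'$, the force on a neck is
\[
F_e=\frac12\Res_{p_e}\big(G_{e^+}^2+G_{e^-}^2\big)=\sum_{e'\ne e}\frac{m_{ee'}c_ec_{e'}}{p_e-p_{e'}}.
\]
Summing over pairs of edges gives
\begin{equation}\label{eq:W}
\sum_eF_e=0,\qquad \sum_ep_eF_e=W(H):=\frac12\sum_lQ_l^2-\sum_ec_e^2=\frac12\langle H,\Delta(\Delta-2)H\rangle .
\end{equation}

\begin{definition}
A configuration is \emph{balanced} if $F=0$. A balanced configuration is \emph{rigid} if $\partial F/\partial p$ has rank $N-2$. It is \emph{isolated} if every balanced $(p',H)$ with $p'$ near $p$ arises from $(p,H)$ by a translation and a complex scaling of $p$.
\end{definition}

Rigid configurations are isolated. The configurations of~\cite{CDKM} are those on a path with multiple edges. Apart from the single neck of the catenoid, the balanced ones have a vertex of degree at least three, since on a simple path or on a lone double edge the first neck feels exactly one non-zero force.

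\begin{theorem}\label{thm:nodes}
Let $(p,H)$ be balanced and isolated. For every sufficiently small $t>0$ there is a complete \emph{embedded} maxface $M_t$ with the following behavior as $t\to0$.
\begin{itemize}
\item It has genus $N-L+1$ and $L$ horizontal ends, whose growths tend to the $Q_l$.
\item After translations, the necks converge to Lorentzian catenoids.
\item Scaled by $2t$, it converges to an $L$-sheeted plane with singular points $p_e$.
\end{itemize}
If $(p,H)$ is rigid, then $M_t$ depends real analytically on $t>0$.
\end{theorem}

Isolatedness cannot be omitted, even if the growths are increasing. The precise meaning of ``opened'' below is given in Section~\ref{sec:nodedata}.

\begin{proposition}\label{prop:horgan}
Join a middle plane to a second plane by necks at $\pm1$ with $c_e=1$, and to a third plane by necks at $e^{\pm i\phi}$ with $c_e=-1$. For $0<\phi<\pi/2$, this configuration, whose growths are $-2,0,2$, is balanced but cannot be opened.
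\end{proposition}

The excluded value $\phi=\pi/2$ corresponds to the Horgan surface discussed in~\cite{WW}.

\subsection{Singularities}

We use the generalized $A_k$ singularities as in~\cite{CDKM}; see Section~\ref{sec:governing}. Cuspidal edges are $A_2$ and swallowtails are $A_3$. A \emph{pattern} is a finite set of distinct points $e^{i\theta_j}$ with integers $k_j\ge3$. A singular curve \emph{has this pattern} if its non-cuspidal points are exactly those where the Gauss map equals some $e^{i\theta_j}$, with type $A_{k_j}$ there. A pattern is \emph{admissible} if the number of odd $k_j$ is even and at least four. For a neck $e$, put
\[
\mu_e=1+\operatorname{ord}_{x=0}\big(G_{e^+}(p_e+x)-G_{e^-}(p_e-x)\big).
\]

\begin{theorem}\label{thm:sing}
For small $t$, the maxface $M_t$ is a front whose singular set consists of the $N$ waists of the necks.
\begin{enumerate}
\item Each waist is mapped to a point or has an admissible pattern.
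\item If $\mu_e<\infty$, the second case occurs, and
\[
\textstyle\sum_j(k_j-2)\le2\mu_e\le2(\deg e^++\deg e^--2).
\]
\end{enumerate}
Conversely, every admissible pattern occurs on a neck of a complete embedded maxface obtained by opening a rigid balanced configuration.
\end{theorem}

The case $\mu_e=2$ gives the four swallowtails found in~\cite{CDKM}.

\section{Examples}

This section provides the explicit pieces used in Theorems~\ref{thm:growth} and~\ref{thm:sing}.

\subsection{Singly periodic blocks}\label{sec:blocks}

Let $dh=h'(x)\,dx$ be a rational form with simple real poles and real residues. Let $U$ be a real rational function with simple zeros and poles, including a zero at $\infty$. Assume that the finite poles of $h'$ are poles of $U$, and that $h'\ne0$ at the finite zeros of $U$.

The poles and zeros $P$ of $U$ are the \emph{marked points}. Put $\tau_P=1$ at the poles and $\tau_P=-1$ at the zeros. Let $r_P$ and $r_P^*$ be the residues of $\theta=U\,dx$ and $\theta^*=dh^2/\theta$, and define
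\[
\rho_P=\tau_P\big(r_P-\overline{r_P^*}\big).
\]
We regard $\rho$ as an element of the real vector space
\[
\cE=\Big\{(v_P): v_{\overline P}=\overline{v_P},\ \sum\tau_Pv_P=0\Big\}\Big/\{\text{real constants}\},
\]
which has dimension $2\deg U-2$. We call $(dh,U)$ a \emph{block of radius} $R>0$ if
\begin{equation}\label{eq:riccati}
U^2+RU'=h'^2,\qquad\text{that is,}\qquad U=Ry'/y\quad\text{with}\quad R^2y''=h'^2y .
\end{equation}
Then $\theta^*=\theta+R\,dU/U$. So $\rho_P=R$ for all $P$, and $\rho=0$ in $\cE$. Geometrically, $(\theta/dh,dh)$ are then the Weierstrass data of a singly periodic maxface.

We deform a block by fixing $dh$ and varying $U$ among functions as above of the same degree. If $h'$ has only one finite pole, we also fix the product of the other poles of $U$. In the cases below, the deformation space then has the same dimension as $\cE$. Write
\[
\omega(R,q)=\tfrac12\big(R-\sqrt{R^2+4q^2}\big).
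\]
For $q\ne0$ this is negative, and its absolute value decreases with $R$.

\begin{lemma}\label{lem:blocks}
Blocks of arbitrarily small radius exist in each of the following cases:
\begin{itemize}
\item[(S)] $h'=q_0/x+q_1/(x-1)$, where $q_0q_1<0$ and $q_0+q_1\ne0$;
\item[(C)] $h'=q/x$, where $q\ne0$;
\item[(P)] $h'=q/x-q/(x-2)$, where $q\ne0$.
\end{itemize}
They have the following properties.
\begin{enumerate}
\item At a finite pole of $h'$ with residue $q$, the residue of $U$ is $\omega(R,q)$. At its other poles it is $R$. In cases {\rm(C)} and {\rm(P)}, one of these other poles is real.
\item The limit $\Omega=\lim_{x\to\infty}xU$ is $\omega(R,q_0+q_1)$ in case {\rm(S)}, and $R$ in case {\rm(P)}.
\item In cases {\rm(S)} and {\rm(C)}, the differential $d\rho$ is invertible. In case {\rm(P)}, the blocks come in a curve $U_\alpha$, $\alpha\in\RR$, of constant radius, and $\ker d\rho$ is its tangent line.
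\end{enumerate}
\end{lemma}

The letters stand for splitting, catenoidal and planar.

\begin{proof}
\emph{Case} (S). Put $q_\infty=q_0+q_1$ and $c_j=\sqrt{1+4q_j^2/R^2}$ for $j=0,1,\infty$. Since $|q_\infty|<|q_0|+|q_1|$, there are arbitrarily small $R$ for which
\begin{equation}\label{eq:kappa}
c_0+c_1-c_\infty=2\kappa+1
\end{equation}
with an integer $\kappa\ge1$. As $|c_0-c_1|\le c_\infty$, we have $c_0,c_1>\kappa$. The linear equation in~\eqref{eq:riccati} is Fuchsian, with exponents $(1\pm c_j)/2$ in powers of $x$, $x-1$ and $x$ at $0$, $1$ and $\infty$. So it has the solution
\[
y=x^{(1-c_0)/2}(1-x)^{(1-c_1)/2}B(x),\qquad B={}_2F_1(-\kappa,-\kappa-c_\infty;1-c_0;x).
\]
Here $B$ is a polynomial of degree exactly $\kappa$, with $B(0)=1$. By the Chu--Vandermonde identity, $B(1)=(c_1-\kappa)_\kappa/(1-c_0)_\kappa\ne0$, in terms of rising factorials. At infinity, $|y|$ is of order $|x|^{(1-c_\infty)/2}$. This gives (1) and (2).

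By the differential equation, the zeros of $B$ are simple, and so are the zeros of $y'$ at which $h'\ne0$. The only finite zero of $h'$ is real and lies outside $[0,1]$. On $(-\infty,0)$ and on $(1,\infty)$ we may take $y$ real. Then $yy'$ is strictly increasing, since $(yy')'=y'^2+h'^2y^2/R^2$, and it tends to $0$ at infinity. So $y'$ has no zero on these intervals, and we have a block.

\emph{Cases} (C) \emph{and} (P). Take an odd integer $c\ge3$ and $R=2|q|/\sqrt{c^2-1}$. In case (C) take $y=x^{(1-c)/2}(1+x^c)$. In case (P) write $x=1+\coth(v-\alpha)$, so that $dh=2q\,dv$, and take
\begin{equation}\label{eq:planar}
y=\frac{\cosh cv}{\sinh(v-\alpha)},\qquad y'=\frac{dy}{dx}=\cosh cv\,\cosh(v-\alpha)-c\sinh cv\,\sinh(v-\alpha).
\end{equation}
Then $(dy/y)(dy'/y')=(c^2-1)\,dv^2$, which is~\eqref{eq:riccati}. In both cases $h'$ has no finite zero, and $y$ has a real zero, at $x=-1$ and at $x=1-\tanh\alpha$ respectively. Again (1) and (2) follow.

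\emph{Proof of} (3). Let $\delta U\in\ker d\rho$, so that all $\delta\rho_P$ equal one real number $\delta R$. At a non-real marked point, one of $r_P,r_P^*$ vanishes identically. Hence $\tau_P\,\delta(r_P-r^*_P)=\delta R$ for all $P$. The form $\theta-\theta^*+R\,dU/U$ has only simple poles, and its residues vanish to first order. So~\eqref{eq:riccati} holds to first order.

In particular, the residues of $U$ follow the simple roots of the equations $r^2-Rr=q^2$, where $q$ is the corresponding residue of $h'$. The same holds for $\Omega$. By the Residue Theorem, \eqref{eq:kappa} holds to first order in case (S), and $\sqrt{1+4q^2/R^2}=c$ holds to first order in the other cases. Since
\[
-R\frac{d}{dR}(c_0+c_1-c_\infty)=2\kappa+1-\frac1{c_0}-\frac1{c_1}+\frac1{c_\infty}>0,
\]
we get $\delta R=0$ in every case. Then $2U\delta U+R\,\delta U'=0$, so $\delta U=C/y^2$.

In case (S), $1/y^2$ is unbounded at infinity, so $C=0$. In case (C), $1/y^2$ is proportional to the variation obtained by replacing $1+x^c$ with $1+\lambda x^c$. This changes the product of the non-zero poles, so $C=0$. In case (P), the kernel has dimension at most one and contains $\partial_\alpha U_\alpha\neq0$.
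\end{proof}

\subsection{Configurations from point vortices}

Consider a star with center in $V_+$ and edges $0,\dots,n$, and let $G=\sum c_j/(z-p_j)$ be the function of the center. The weights $c_j$ are arbitrary non-zero numbers, and the balanced configurations are the classical equilibria of point vortices.

\begin{lemma}\label{lem:vortex}
For every $K\ge2$ there is a smooth family of rigid balanced configurations on a star, with pairwise distinct growths, that is parametrized by the numbers $A_k=\Res_{p_0}G^{k+1}$, $2\le k\le K$, ranging over a neighborhood of $0\in\CC^{K-1}$.
\end{lemma}

\begin{proof}
Take $n>2K$ and $\zeta=e^{2\pi i/n}$. Let $c_1,\dots,c_n$ be close to $1$, and define $c_0\approx-(n-1)/2$ by $W=\sum_{i<j}c_ic_j=0$. Put $p_0=0$ and $p_j=\zeta^j(1+x_j)$ with $\sum x_j=0$. By~\eqref{eq:W}, the configuration is balanced as soon as the numbers
\[
\frac{p_jF_j}{c_j}=c_0+\sum_{i\ne0,j}\frac{c_i}{1-p_i/p_j},\qquad 1\le j\le n,
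\]
are all equal. This holds for $c_j=1$ and $x_j=0$.

Write the variations as $\delta c_j=\sum\hat c_k\zeta^{jk}$ and $\delta x_j=\sum\hat x_k\zeta^{jk}$. For $0<k<n$ we have $\sum_{a=1}^{n-1}\zeta^{ka}/(1-\zeta^a)=k-(n+1)/2$. So the linearized equations are
\[
(2k-n-1)\hat c_k+k(n-k)\hat x_k=0,\qquad 0<k<n.
\]
Hence the configuration is rigid, and $x$ is a smooth function of $(c_1,\dots,c_n)$.

Now $G=c_0/z-\sum_{k\ge1}s_kz^{k-1}$, where $s_k=\sum_{j\ge1}c_jp_j^{-k}$. At the regular polygon, for $0<k<n$,
\[
s_k=0,\qquad \delta s_k=n(\hat c_k-k\hat x_k)=\frac{n(k-1)}{n-k}\hat c_k,\qquad \delta A_k=-(k+1)c_0^k\,\delta s_k .
\]
As $K<n/2$, the numbers $\hat c_2,\dots,\hat c_K$ can be chosen freely. So $(A_2,\dots,A_K)$ is a submersion at the polygon, with value $0$. Its zero set is tangent to $\delta c_j=\cos(2\pi j/n+\beta)$, and these numbers are distinct for generic $\beta$. Move slightly in this direction within the zero set, and take a local section of the submersion there. The growths $-c_j$ and $\sum c_j$ are then distinct.
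\end{proof}

\section{Weierstrass data}\label{sec:data}

In this section we prove Theorem~\ref{thm:growth}. We use the representation
\[
X=\re\int\Big(\frac12(g^{-1}+g),\frac i2(g^{-1}-g),1\Big)dh
\]
on a compact Riemann surface with finitely many punctures. Put $\xi=g\,dh$, $\eta=g^{-1}dh$ and $f=2(X_1+iX_2)$. Then $df=\xi+\overline\eta$ and $\xi\eta=dh^2$. By~\cite{UY}, $X$ is a complete maxface, with singular set $|g|=1$, if the following conditions hold.
\begin{description}
\item[Divisor condition] Away from the punctures, $\xi$ and $\eta$ are holomorphic with no common zero. At each puncture, one of them has a double pole and the other is holomorphic.
\item[Period condition] The forms $\xi+\overline\eta$ and $\re dh$ are exact.
\end{description}
Each puncture is then a horizontal end. The growth of a horizontal end is $-\Res dh$, so the condition $\sum Q_l=0$ is necessary. We now assume it.

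\subsection{A tree of blocks}\label{sec:tree}

Partition the non-zero $Q_l$ into groups with sum zero, each minimal for this property. In a group, start with any member. Repeatedly add an unused member whose sign is opposite to that of the running sum, until one member is left. Such a member exists at each step because the group sums to zero. No running sum vanishes, by minimality.

To each addition associate a block of type (S), where $q_0$ is the running sum and $q_1$ is the new member. To the last running sum $q$ and the remaining member $-q$, associate a block of type (P), the \emph{root} of the group. There is one exception: if no $Q_l$ is zero, the root of the first group has type (C).

Attach each block (S) to the pole $x=0$ of the next block of its group. Attach each root except the first to the real pole with residue $R$ of the preceding root. We obtain a tree whose top block, numbered $1$, is the first root. Every other block $i$ is attached to a real pole $P_i$ of its parent $i'$. The residue $S_i$ of $dh_{i'}$ at $P_i$ equals the sum of the finite residues of $dh_i$. It is zero for roots, and we also put $S_1=0$.

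Choose the radii one after another, first for the blocks (S) in the order above and then for the roots in their order. Take each radius much smaller than all earlier ones; Section~\ref{sec:heights} says how small. By Lemma~\ref{lem:blocks},
\[
t_i:=\Omega_i/\Res_{P_i}U_{i'}\in(0,1).
\]
From now on the $U_i$ are parameters. They vary near the chosen blocks, or near a compact arc of the curve $U_\alpha$ in case (P). The points $P_i$ and the numbers $t_i$ vary with them.

\subsection{The Riemann surface and the Gauss map}

Let $m$ be large and $\eps=1/m$. Define affine coordinates on one Riemann sphere by $x_1=z$ and $x_{i'}=P_i+t_i^{m-1}x_i$. Put
\[
u=U_1(z)\prod_{i\ne1}\frac{x_iU_i(x_i)}{\Omega_i},\qquad dh=dh_1+\sum_{i\ne1}\Big(dh_i-S_i\frac{dx_i}{x_i}\Big).
\]
The zeros and poles of $u$ are simple, and $\infty$ is a zero. The residues of $dh$ are exactly the non-zero $Q_l$. Our Weierstrass data are
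\[
\Sigma:\ w^m=u(z),\qquad \xi=\frac{u\,dz}{w},\qquad \eta=\frac{dh^2}{\xi}.
\]
The punctures are the finite poles of $dh$ and the point $\infty$, so there are $L$ of them. By the Riemann--Hurwitz formula, $\Sigma$ has genus $(\deg u-1)(m-1)$.

Put $\sigma_1=1$ and $\sigma_i=t_i\sigma_{i'}$, so that $dz=\sigma_i^{m-1}dx_i$. Fix a compact set in the $x_i$-plane that avoids the poles of $U_i$. There, induction along the tree gives $u=\sigma_i^{-m}U_i\,(1+O(e^{-bm}))$ for some $b>0$, and
\begin{equation}\label{eq:local}
\xi=U_i^{1-\eps}\big(1+O(e^{-bm})\big)dx_i,\qquad dh=dh_i+O(e^{-bm}).
\end{equation}

We check the divisor condition.
\begin{itemize}
\item At a pole of $u$, the form $\xi$ is holomorphic and non-zero in the coordinate $1/w$. So $\eta$ has a double pole if $dh$ has a pole, and is holomorphic otherwise.
\item At a finite zero of $u$, we have $dh/dz\ne0$ by~\eqref{eq:local}. In the coordinate $w$, the forms $dh$, $\xi$, $\eta$ vanish to orders $m-1$, $2m-2$, $0$.
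\item At $\infty$, the form $\xi$ has a double pole and $\eta$ is holomorphic.
\item Elsewhere, both forms are holomorphic and $\xi\ne0$.
\end{itemize}
The form $\re dh$ is exact because its residues on the sphere are real. On $\Sigma$ the residues are $mQ_l$. So, once $f$ is well defined, the maxface $-X/m$ has the required growths.

\subsection{The period problem}\label{sec:period}

The deck transformation $w\mapsto e^{-2\pi i\eps}w$ multiplies $df=\xi+\overline\eta$ by $e^{2\pi i\eps}$. Call a primitive of $df$ \emph{equivariant} if it is multiplied by the same factor. We look for an equivariant primitive on the whole surface. This also gives the rotational symmetry.

Fix a block and a small circle around a finite marked point $P$. Along it, $u$ has winding number $-\tau_P$. So there is exactly one equivariant primitive $f_P$ over this circle. Its value at any point is
\begin{equation}\label{eq:fP}
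f_P=\frac1{e^{2\pi i\eps\tau_P}-1}\int df,
\end{equation}
where the integral runs from that point over a lift of one turn.

Join the finite marked points by an embedded tree with the following edges: the segments between consecutive real marked points, arcs in the upper half-plane from the marked points there to $0$, and the mirror images of these arcs. Along an edge $PP'$, the continuations of $\eps f_P$ and $\eps f_{P'}$ differ by a constant. We compute it with a branch of $U_i^{-\eps}$ that tends to $1$.

The data are invariant under complex conjugation, and the $f_P$ are unique. So the constant of an arc vanishes together with that of its mirror image. For the same reason, the constant of a real segment becomes real after division by the phase of $U_i^{-\eps}$, which is $1+O(\eps)$. We perform this division. Let $\Pi\in\cE$ be the vector whose differences $\Pi_P-\Pi_{P'}$ along the real and upper edges are these constants.

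Suppose that $\Pi=0$. Then the $f_P$ patch together along the tree. They extend to an equivariant primitive over a large disk in the $x_i$-plane minus small disks around the marked points, because this region retracts onto the edges and circles. If $\Pi=0$ for all blocks, the primitives of adjacent blocks agree over the annulus between them, by uniqueness. So the period condition holds.

By~\eqref{eq:local} and~\eqref{eq:fP},
\[
\Pi=\rho+O(\eps)
\]
in each block. The estimate holds in $C^1$ with respect to all parameters, since the integrals of $\xi$ and $\eta$ extend holomorphically to complex parameters with the same bounds. If no block has type (P), Lemma~\ref{lem:blocks}(3) and the Implicit Function Theorem now solve $\Pi=0$ for large $m$.

For blocks of type (P) we need the next term, which is computed in Appendix~\ref{sec:planar}. Let $\mathbf d\in\cE$ have the entries $1$ at $x=0$, $-1$ at $x=2$, and $0$ elsewhere.

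\begin{lemma}\label{lem:obstruction}
For a block of type {\rm(P)}, there are linear forms $\Lambda_\alpha$ on $\cE$, continuous in $\alpha$, such that $\Lambda_\alpha\circ d\rho=0$ at $U_\alpha$ and $\Lambda_\alpha(\mathbf d)=2$. There is a non-constant even smooth function $\Phi$ such that, if $U=U_\alpha+O(\eps)$, then
\[
\Lambda_\alpha(\Pi)=-\eps R\,\Phi'(\alpha)+O(\eps^2)
\]
locally uniformly in $\alpha$.
\end{lemma}

For each such block $i$, choose $a_i>0$ with $\Phi_i'(a_i)\ne0$, and let $\alpha_i\in[-a_i,a_i]$. The circles and edges move continuously with $\alpha_i$. Restrict $U_i$ to a slice through $U_{\alpha_i}$ transverse to the curve, and replace the equation $\Pi=0$ by $\Pi=\lambda_i\mathbf d$, with a new real unknown $\lambda_i$.

The linearized system at $\eps=0$ is now invertible. So for large $m$ there is a solution within $O(\eps)$ of the blocks, depending continuously on the $\alpha_i$. By Lemma~\ref{lem:obstruction},
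\[
2\lambda_i=-\eps R_i\Phi_i'(\alpha_i)+O(\eps^2).
\]
Since $\Phi_i'$ is odd, $\lambda_i$ has opposite signs on the faces $\alpha_i=\pm a_i$. By the Poincar\'e--Miranda theorem, all $\lambda_i$ vanish at some point. This solves the period problem.

\subsection{Embeddedness}\label{sec:heights}

It remains to separate ends of equal growth. Put $\psi_0=0$ and
\[
\psi_q(R)=-q\log|\omega(R,q)/q|=q\operatorname{arsinh}\frac R{2|q|}\qquad(q\ne0).
\]
These functions of $R$ are analytic, vanish at $0$, and are different for different $q$. On block $i$ we have $X_3=mH_i+o(m)$, where $H_1=0$ and
\[
H_i-H_{i'}=\lim_{m\to\infty}S_i\log t_i=\psi_{S_i}(R_{i'})-\psi_{S_i}(R_i).
\]
Consider an end of block $i$ at which $dh_i$ has residue $q\ne0$, with local coordinate $x$ on the sphere. Of $\theta_i$ and $\theta_i^*$, the one that produces the double pole has residue of modulus $q^2/|\omega(R_i,q)|+o(1)$. So $|f|\,|x|^{\eps}$ tends to $m\big(q^2/|\omega(R_i,q)|+o(1)\big)$ at the end, and
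\[
\lim\big(X_3+mq\log|f|\big)=m\big(H_i+\psi_q(R_i)+q\log|mq|+o(1)\big).
\]

Two ends with the same $q$ lie in different blocks $i$ and $j$, and we may assume that $i$ is not an ancestor of $j$. The difference $H_i+\psi_q(R_i)-H_j-\psi_q(R_j)$ has the form $\sum_k\varphi_k(R_k)$, with analytic functions $\varphi_k$ vanishing at $0$. Moreover $\varphi_i=\psi_q-\psi_{S_i}\not\equiv0$, because $q\ne S_i$.

When the radii are chosen in Section~\ref{sec:tree}, the first $\varphi_k\not\equiv0$ has a non-zero value if $R_k$ is small enough. The later terms do not cancel it if the later radii are small enough. There are only finitely many pairs of ends to consider. With this choice, ends of equal growth have different heights for large $m$. Theorem~\ref{thm:growth} is proved. \qed

\section{Opening nodes}\label{sec:nodes}

We now prove Theorem~\ref{thm:nodes} and Proposition~\ref{prop:horgan}. The Weierstrass data and the order of the steps are Traizet's~\cite{T}, with the Lorentzian signs of~\cite{CDKM}. For nodes along general graphs, see also~\cite{T2}. The given balanced configuration is denoted by $(p^\circ,H^\circ)$.

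\subsection{The data}\label{sec:nodedata}

For each vertex $l\in V_\pm$, take a copy of $\CC$ with the function
\[
g_l=\sum_{e\ni l}\frac{\alpha_e^\pm}{z-a_e^\pm}.
\]
Then $\zeta_e^\pm=1/g_{e^\pm}$ is a coordinate near $a_e^\pm$. Fix a small $\delta>0$, and let $D_l$ be the plane minus the disks $|\zeta_e^\pm|<\delta$. Join these domains by the annuli $\zeta_e^+\zeta_e^-=s:=t^2$, $|\zeta_e^\pm|\le\delta$. The resulting surface has genus $N-L+1$ and punctures $\infty_l$.

Put $g=1/(tg_l)$ for $l\in V_+$ and $g=tg_l$ for $l\in V_-$. Let $dh$ be the form with at most simple poles, at the $\infty_l$, whose period on $|\zeta_e^+|=\delta$ is $2\pi ir_e$, with $r_e$ real. The initial values of the parameters are
\[
a_e^+=\overline{a_e^-}=p_e^\circ,\qquad \alpha_e^+=-\alpha_e^-=r_e=c_e^\circ .
\]
The configuration \emph{can be opened} if these data satisfy the divisor and period conditions along a sequence $t\to0$, with the parameters tending to their initial values.

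On $D_l$, the form $dh$ is holomorphic in $(s,a,\alpha,r)$, and at $s=0$ it equals
\[
dh_0=\pm\sum_{e\ni l}\frac{r_e\,dz}{z-a_e^\pm}.
\]
Indeed, Cauchy's formula expresses $dh/dz$ by integrals of $dh(x)/(z-x)$ around the necks. The part $1/(z-a_e^\pm)$ of the kernel gives $dh_0$. Move the contour for the remaining part to $|\zeta_e^\mp|=\delta$, where that part is $O(s)$. This gives $dh=dh_0+\mathcal K\,dh$ on $\bigcup\partial D_l$, with an operator $\mathcal K$ that has norm $O(s)$ and is holomorphic in the parameters.

On a neck we have the Laurent expansion
\begin{equation}\label{eq:laurent}
dh=\Big(r_e+\sum_{n\ge1}A_n^+(\zeta_e^+)^n-\sum_{n\ge1}A_n^-(\zeta_e^-)^n\Big)\frac{dg}{g},\qquad A_n^\pm=\frac1{2\pi i}\oint_{|\zeta_e^\pm|=\delta}g_{e^\pm}^n\,dh,
\end{equation}
with $|A_n^\pm|\le C\delta^{-n}$. In this section we multiply $\xi$, $\eta$ and $f$ by $t$. Put $\chi_l=dh/(g_l\,dz)$. Then $\xi=\chi_l\,dz$ and $\eta=sg_l\,dh$ for $l\in V_+$. For $l\in V_-$, the roles of $\xi$ and $\eta$ are exchanged.

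\subsection{The divisor condition}

For each $e\ni l$ we impose
\begin{equation}\label{eq:divisor}
\frac1{2\pi i}\sum_{e'\ni l}\oint_{|\zeta_{e'}^\pm|=\delta}\frac{\chi_l\,dz}{z-a_e^\pm}=1 .
\end{equation}
At $s=0$ this reads $\pm r_e/\alpha_e^\pm=1$. So it has a unique solution $\alpha_e^\pm=\pm r_e+O(s)$, holomorphic in the other parameters.

Let $n=\deg l$ and $N_l=g_l\prod_e(z-a_e^\pm)$. Let $\Theta$ be the rational function, with poles only in $D_l\cup\{\infty\}$, such that $\chi_l-\Theta$ is holomorphic there and vanishes at $\infty$. Then $N_l$ and $N_l\Theta$ are polynomials of degree less than $n$. Equation~\eqref{eq:divisor} says that $\Theta=1$ at $n$ points, so $\Theta\equiv1$.

Thus $\chi_l$ is holomorphic on $D_l\cup\{\infty\}$, with $\chi_l(\infty)=1$. By the maximum principle, $\chi_l=1+O(s)$. Likewise, the bracket in~\eqref{eq:laurent} is close to $r_e\ne0$ on the whole neck. So the divisor condition holds.

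\subsection{The periods}

Write $p=a^+$, let $H$ be close to $H^\circ$, and put $R_l=\pm\sum_{e\ni l}r_e$. In each plane, choose paths that come from $\infty_l$ along the positive real axis and end at the waist points $o_e=\{\zeta_e^\pm=t\}$, running along real values of $\zeta_e^\pm$ in the necks. Integrate $df$ and $\re dh$ along these paths, with the normalization
\[
f\text{ or }\overline f=z+\mathrm{const}\cdot\log z+o(1),\qquad X_3=R_l\log|z|+H_l|\log s|+o(1)
\]
at $\infty_l$. Here $f$ is used for $l\in V_+$ and $\overline f$ for $l\in V_-$.

We require the two values obtained at $o_e$ to agree. By the description of $dh$ above, this means
\begin{gather}
\overline{a_e^-}=p_e+O(t),\qquad (r_e-H_{e^+}+H_{e^-})|\log s|=Y_e+O(t),\label{eq:match}\\
\text{where}\quad Y_e=2r_e\log|r_e|+\sum_{e'\ne e}m_{ee'}r_{e'}\log|p_e-p_{e'}| .\notag
\end{gather}
By Cauchy's estimates, the errors are $O(t)$ in $C^1$ with respect to $(a,r)$. So~\eqref{eq:match} determines $a^-$ and $r$ as functions of $(t,p,H)$, real analytic for $t>0$. With $\sigma=|\log t|^{-1/2}$, we have $r_e=c_e+O(\sigma^2)$.

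The only periods left are those of $df$ around the waists. They equal
\[
P_e=-4\pi is\,\overline{\widetilde F_e},\qquad\text{where}\quad\widetilde F_e=\tfrac12\big(A_1^++\overline{A_1^-}\big).
\]
Up to $O(t)$, the number $\widetilde F_e$ is the force computed with the weights $r$ in place of $c$. Hence $\widetilde F=F(p,H)+O(\sigma^2)$ in $C^1$.

\begin{lemma}\label{lem:relations}
We have $\sum\widetilde F_e=0$ and $\im\sum p_e\widetilde F_e=O(t|\widetilde F|)$.
\end{lemma}

\begin{proof}
On the planes of $V_+$, the form $\eta$ is holomorphic, also at infinity. So its periods around the waists sum to zero. The same holds for $\xi$, using $V_-$. This is the first claim.

For the second, note that $\re(f\eta)$ is closed for each local branch of $f$, since $d(f\eta)=\overline\eta\wedge\eta$ is imaginary. Let $l\in V_+$. We may choose the paths so that the loops which follow them to the waists, go around once and return, compose to a loop around $\infty_l$. Along these paths and waists we have $\int|\eta|=O(t)$, and a change of branch alters $f$ by $O(|P|)$. On a large circle,
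\[
f=z+O(\log|z|),\qquad \eta=s\big(R_l^2z^{-2}+O(z^{-3})\big)dz,
\]
so the integral of $\re(f\eta)$ tends to zero. Summing over $l\in V_+$, we obtain
\[
\sum_e\oint\re(f\eta)=O(t|P|),
\]
where each integral runs around a waist, starting with the value $f(o_e)$.

The planes of $V_-$ give the same estimate for $\re(\overline f\xi)$. The sum of the two forms is $\frac12d|f|^2$. Therefore
\[
\sum_e\Big(\re\big(\overline{f(o_e)}P_e\big)+\tfrac12|P_e|^2\Big)=O(t|P|).
\]
Since $f(o_e)=p_e+O(t)$ and $P=O(s)$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nodes}}

Let $\nu=\Delta(\Delta-2)H^\circ$ be the gradient of $W$. The next lemma replaces two of the hypotheses in~\cite{CDKM}.

\begin{lemma}\label{lem:nu}
If $(p^\circ,H^\circ)$ is isolated, then $\nu\ne0$. Moreover, there is a vector $\beta\perp\nu$ such that the pairs $(\beta_l,(\Delta\beta)_l)$ are pairwise distinct.
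\end{lemma}

\begin{proof}
If $\nu=0$, then $Q-2H^\circ$ is constant. So for every $e$,
\[
\sum_{e'\ne e}m_{ee'}c_ec_{e'}=c_e(Q_{e^+}-Q_{e^-}-2c_e)=0.
\]
The substitution $p_e\mapsto p_e/(1-\lambda p_e)$ replaces $1/(p_e-p_{e'})$ by
\[
\frac{(1-\lambda p_e)^2}{p_e-p_{e'}}+\lambda(1-\lambda p_e),
\]
so it preserves balance. As there are at least three distinct positions, this contradicts isolatedness.

If no $\beta$ exists, then for some difference $b$ of two standard basis vectors, both $b$ and $\Delta b$ are multiples of $\nu$. Then $b$ is an eigenvector of $\Delta$, and $\langle\nu,b\rangle$ is a multiple of $\langle H^\circ,b\rangle$. The latter vanishes, because $\langle H^\circ,\nu\rangle=2W(H^\circ)=0$. So $b$ is both parallel and orthogonal to $\nu$, which is absurd.
\end{proof}

Let $Z\subset\CC^E$ be a complement of the span of $(1,\dots,1)$ and $p^\circ$. Take $p\in p^\circ+Z$ and $H=H^\circ+\sigma\beta+x\nu$ with $x\in\RR$. View $\widetilde F$ as a linear form on $\CC^E$, and put
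\[
\Psi_t(p,x)=\Big(\widetilde F|_Z,\ \re\sum p_e\widetilde F_e\Big).
\]
As $t\to0$, this converges in $C^1$ to $\Psi_0=\big(F(p,H^\circ+x\nu)|_Z,\,W(H^\circ+x\nu)\big)$.

The last component of $\Psi_0$ has the sign of $x$. For $x=0$, the first component vanishes only if $F=0$, by~\eqref{eq:W}, and so only at $p^\circ$. Hence $(p^\circ,0)$ is an isolated zero of $\Psi_0$. Its degree is the multiplicity of the holomorphic map $F(\cdot,H^\circ)|_Z$ at $p^\circ$, which is positive. So for small $t$, the map $\Psi_t$ has a zero, and it tends to $(p^\circ,0)$. In the rigid case $d\Psi_0$ is invertible, so this zero is unique and analytic in $t>0$.

At such a zero, $\widetilde F$ vanishes on $Z$ and on $(1,\dots,1)$. Lemma~\ref{lem:relations} then gives $|\widetilde F|=O(t|\widetilde F|)$, so $\widetilde F=0$. All periods are closed, and we have a complete maxface $M_t$. Its asymptotic behavior follows from~\eqref{eq:laurent} and from $\chi_l=1+O(s)$.

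Finally, $W(H)=O(\sigma^2)$ and $\beta\perp\nu$ imply $x=O(\sigma^2)$. Therefore
\[
(H_l,R_l)=(H_l^\circ,Q_l)+\sigma\big(\beta_l,(\Delta\beta)_l\big)+O(\sigma^2).
\]
These pairs are distinct for small $t$. The ends are the graphs $X_3=R_l\log|f|+H_l|\log s|+o(1)$, so $M_t$ is embedded. \qed

\subsection{Proof of Proposition~\ref{prop:horgan}}

Number the necks so that $p^\circ=(1,-1,e^{i\phi},e^{-i\phi})$. Balance follows from $\re\frac1{1\pm e^{i\phi}}=\frac12$ and $\frac{2e^{i\phi}}{e^{2i\phi}-1}=\frac1{i\sin\phi}$.

Suppose that the configuration can be opened. After affine changes of the coordinates $z$ that tend to the identity, we have $\chi_l(\infty)=1$ and $f$ is normalized as above. So~\eqref{eq:divisor} and~\eqref{eq:match} hold for some $H$. Moreover $\widetilde F=0$, so the forces $F_e$ with weights $r$ are $O(t)$.

Put $d_1=r_1-r_2$, $d_2=r_3-r_4$ and $S=\sum r_e$. By~\eqref{eq:match},
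\[
d_1|\log s|\to2\log\cot(\phi/2)\ne0,\qquad d_2|\log s|\to0 .
\]
Summing over pairs of necks gives
\begin{align*}
2\sum p_eF_e&=S^2-d_1^2-d_2^2,\\
\sum p_e^2F_e&=S\sum r_ep_e-d_1(r_1p_1-r_2p_2)-d_2(r_3p_3-r_4p_4).
\end{align*}
Both expressions are $O(t)$. The first gives $|S/d_1|\to1$. The second, divided by $d_1$, then gives $|\cos\phi|=1$, a contradiction. \qed

\section{Singularities}

In this section we prove Theorem~\ref{thm:sing}.

\subsection{The governing function}\label{sec:governing}

The singular set of $M_t$ is the union of the waists $|\zeta_e^\pm|=t$. On a waist write $g=e^{i\theta}$ and $\cA(\theta)=g\,dh/dg$. By~\cite[Section 3]{UY}, the maxface is a front where $\re\cA\ne0$. Such a point is a cuspidal edge if $\im\cA\ne0$, and a swallowtail if $\im\cA$ has a simple zero. As in~\cite{CDKM}, it is a generalized $A_k$ singularity if $\im\cA$ has a zero of order $k-2$. If $\im\cA\equiv0$, the waist is mapped to a point.

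By~\eqref{eq:laurent}, $\re\cA\to c_e\ne0$, so $M_t$ is a front. Put $B_n=A_n^++\overline{A_n^-}$. Since $B_1=2\widetilde F_e=0$, we have the exact formula
\begin{equation}\label{eq:imA}
\im\cA=\sum_{n\ge2}t^n\im\big(B_ne^{in\theta}\big).
\end{equation}

\subsection{Nature of singularities}

Suppose that $\im\cA\not\equiv0$. It is analytic, and by~\eqref{eq:imA} it is orthogonal to $1$, $\cos\theta$ and $\sin\theta$. If it had at most two sign changes, some combination of these three functions would have the same sign changes, which is impossible. This is the classical Sturm--Hurwitz argument. The sign changes are the points with odd $k_j$, so (1) follows.

For (2), write $\mu=\mu_e$ and $G_{e^+}(p_e+x)-G_{e^-}(p_e-x)=\lambda x^{\mu-1}+\cdots$ with $\lambda\ne0$. This rational function vanishes at infinity and has at most $\deg e^++\deg e^--2$ poles, all simple. That gives the bound on $\mu$. As $t\to0$,
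\[
B_\mu\to\Res_{x=0}\big(G_{e^+}(p_e+x)^{\mu+1}-G_{e^-}(p_e-x)^{\mu+1}\big)=(\mu+1)\lambda c_e^\mu\ne0 .
\]
Divide~\eqref{eq:imA} by $\max_{n\le\mu}t^n|B_n|$. The terms with $n>\mu$ then tend to zero uniformly on a complex strip. So every sequence $t\to0$ has a subsequence along which the quotient converges to a non-zero trigonometric polynomial of degree at most $\mu$. By Hurwitz's theorem, $\im\cA$ has at most $2\mu$ zeros, counted with multiplicity, for small $t$. This proves (2).

\subsection{Realizing a pattern}

Take an admissible pattern. Then
\[
S(\theta)=\prod_j\sin^{k_j-2}\frac{\theta-\theta_j}2
\]
is a trigonometric polynomial with at least four sign changes.

We claim that $T=\varrho S$ is orthogonal to $1,\cos\theta,\sin\theta$ for some positive trigonometric polynomial $\varrho$. The vectors $\int\varrho S\,(1,\cos\theta,\sin\theta)\,d\theta$ form a convex set. If it missed the origin, separation would give a non-zero combination $\ell$ of the three functions with $S\ell\ge0$. Then $\ell$ would have four zeros, which is impossible.

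Let $\mathcal T_K$ be the space of real trigonometric polynomials with frequencies $2,\dots,K$. Let $J$ send a function to its derivatives of order less than $k_j-2$ at the points $\theta_j$. For large $K$, we have $T\in\mathcal T_K$ and $J|_{\mathcal T_K}$ is onto. Indeed, a distribution with finite support that annihilates all frequencies $\ge2$ is smooth, hence zero. Fix such a $K$ and a right inverse $J^+$.

For the configurations of Lemma~\ref{lem:vortex}, the opened surface is explicit:
\[
g=\frac1{tG},\qquad dh=G\,dz\qquad\text{on }\CC\setminus\{p_0,\dots,p_n\}.
\]
Here $g\,dh=dz/t$, and $g^{-1}dh=tG^2dz$ has no residues by balance. So this is a complete maxface, and it is embedded because its growths are distinct. On the neck at $p_0$ we have $\cA=c_0+\sum_{k\ge2}A_kt^ke^{ik\theta}$, where $A_k=\Res_{p_0}G^{k+1}$.

For $Y=\sum\im(y_ke^{ik\theta})$ in a closed ball around $T$ in $\mathcal T_K$, choose the configuration with $A_k=t^{K+1/2-k}y_k$ for $2\le k\le K$. Then
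\[
t^{-K-1/2}\im\cA=Y+e_t(Y),
\]
where $e_t$ is continuous in $Y$ and tends to zero in $C^\infty$, uniformly in $Y$. By Brouwer's theorem, the equation $Y=T-J^+Je_t(Y)$ has a solution for small $t$. For this solution, $Y+e_t(Y)$ vanishes to order at least $k_j-2$ at $\theta_j$, and converges smoothly to $T$. So its quotient by $S$ converges uniformly to $\varrho>0$. The neck therefore has exactly the given pattern. \qed

\appendix

\section{The obstruction for planar blocks}\label{sec:planar}

We prove Lemma~\ref{lem:obstruction}. By~\eqref{eq:local} and~\eqref{eq:fP}, we may compute with $\xi=U^{1-\eps}dx$ and with the form $dh$ of the block. Dividing $dh$ by $R$ and $U$ by $R^{1/(1-\eps)}$ divides $f$ by $R$, so we assume $R=1$.

Since $c$ is odd, the functions $y$ and $y'$ in~\eqref{eq:planar} are rational. Their orders at a marked point $P$ are $r_P$ and $r_P^*$. Put
\[
k_P=\tau_P\log\Big(\frac{(y')^{r_P}}{y^{r_P^*}}\Big)(P),\qquad K_P=\re k_P,\qquad n_P=r_P+r_P^*,\qquad\Phi=\sum_P\frac{K_P^2}{n_P}.
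\]
With a constant $k$ that depends only on $c$, the values are as follows.
\[
\begin{array}{l|cccc}
P&\tau_P&(r_P,r_P^*)&n_P&K_P\\\hline
x=0&1&(\frac{1-c}2,\frac{-1-c}2)&-c&k-c\alpha\\
x=2&1&(\frac{1-c}2,\frac{-1-c}2)&-c&k+c\alpha\\
x=\infty&-1&(-1,0)&-1&\log\cosh c\alpha\\
\text{the $c$ zeros of }y&1&(1,0)&1&\log|c\sinh(v-\alpha)|\\
\text{the $c+1$ zeros of }y'&-1&(0,1)&1&\log|y|
\end{array}
\]
Weil's reciprocity law gives $\sum\tau_PK_P=0$, so $K\in\cE$. The sum of the $K_P$ over the zeros of $y$ is $\log\cosh c\alpha$ plus a constant. Hence $\sum K_P/n_P=\sum(1/n_P+\tau_P)K_P$ does not depend on $\alpha$.

\subsection{The linear form}

Let a dot denote $\partial/\partial\alpha$ at fixed $v$. For any variation of $U$, apply the Residue Theorem to
\[
\frac{\dot y'}{y'}\,\delta\theta+\frac{\dot y}{y}\,\delta\theta^* .
\]
We claim that its residue at $P$ is $\dot k_P\,\tau_P\,\delta(r_P-r_P^*)/n_P$.

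At $x=0$ and $x=2$, both coefficients are holomorphic, and the claim follows from $\delta(r_Pr_P^*)=0$. At a zero $v=a$ of $y'$, write $\theta=(\lambda(v-a)+\cdots)\,dv$. The first term has residue $\lambda\dot a\,\delta a$, and the second has residue $\dot k_P\,\delta r_P^*-\lambda\dot a\,\delta a$. The remaining marked points are treated in the same way, with $\theta$ and $\theta^*$ exchanged.

So we define
\[
\Lambda_\alpha(b)=\re\sum_P\frac{\dot k_P\,\tilde b_P}{n_P},
\]
where $\tilde b_P=\overline{b_P}$ at the zeros of $y'$ and $\tilde b_P=b_P$ elsewhere. This form annihilates the image of $d\rho$. It also annihilates the real constants, because $\sum K_P/n_P$ is constant. Finally, $\Lambda_\alpha(\mathbf d)=2$ and $\Lambda_\alpha(K)=\Phi'/2$.

\subsection{The first-order term}

Put $\ell=-\log U$. The equivariant primitive at $P$ is
\[
f_P=\frac{\tau_Pr_P}{\eps}e^{\eps\ell}+\int_Pe^{\eps\ell}(\theta-\tau_Pr_P\,d\ell)+\overline{\Big(-\frac{\tau_Pr^*_P}{\eps}e^{-\eps\ell}+\int_Pe^{-\eps\ell}(\theta^*-\tau_Pr^*_P\,d\ell)\Big)} .
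\]
The forms $\theta-\tau_Pr_P\,d\ell$ and $\theta^*-\tau_Pr_P^*\,d\ell$ are holomorphic at $P$, so we can expand in $\eps$. At $U_\alpha$ we have $\theta=d\log y$, $\theta^*=d\log y'$, $\ell=\log(y/y')$ and $\tau_P(r_P-r_P^*)=1$. For $U=U_\alpha+O(\eps)$, this gives
\[
\eps f_P=\rho_P+\eps\big(\log y+\overline{\log y'}\big)-2\eps K_P+O(\eps^2).
\]
The middle term cancels along each edge, so $\Pi=\rho-2\eps K+O(\eps^2)$. As $\Lambda_\alpha(\rho)=O(\eps^2)$, the formula in the lemma follows.

\subsection{The function \texorpdfstring{$\Phi$}{Phi} is not constant}

The symmetry $(v,\alpha)\mapsto(-v,-\alpha)$ shows that $\Phi$ is even. Now let $\alpha\to+\infty$, and put $\gamma=\log\frac{c+1}{c-1}$. Of the zeros of $y'$, exactly $c$ tend to the solutions of $\tanh cv=-1/c$. The last one satisfies $\tanh(v-\alpha)\to1/c$. Up to exponentially small errors,
\[
K_P=\begin{cases}
c\alpha-\log2&\text{at }x=\infty,\\
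\alpha+\log(c/2)&\text{at the zeros of }y,\\
-\alpha+\log2c-\frac12\log(c^2-1)-\frac{\gamma}{2c}&\text{at the first $c$ zeros of }y',\\
c\alpha-\log2+\frac12\log(c^2-1)+\frac{c\gamma}2&\text{at the last zero of }y'.
\end{cases}
\]
The terms in $\alpha^2$ cancel in $\Phi$, and
\[
\Phi(\alpha)=2c\alpha\Big(\frac{c+c^{-1}}2\,\gamma+\log\frac{c^2-1}4\Big)+O(1).
\]
The bracket is positive for $c\ge3$. This completes the proof. \qed

\end{document}
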